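\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\hT}{\widehat{T}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{conj}{Conjecture}

\begin{document}

\title[Blocks, primitivity, and socles]{The Byott--Jasko conjecture:
blocks, primitivity, socles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byott and Jasko conjectured that if a permutation $\sigma$ of a finite abelian group is an automorphism of the magma attached to a permutation $\tau$, then $\sigma$ or $\tau$ has a non-zero socle. The case $\sigma=\tau$ is Rump's retraction conjecture for quasi-linear cycle sets, recently proved by Dietzel. We attach a factorised finite group to the pair $(\tau,\sigma)$, and use it to prove the conjecture for an arbitrary finite abelian group in three situations: when the pair has a minimal block of non-affine type, when it preserves a composition series, and when one of the permutations generates a primitive group with the translations. As a consequence, the conjecture holds for $C_p\times C_p$, for every prime $p$. The general case remains open.
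\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\tau$-group} is an abelian group $A$ together with a permutation $\tau$ of $A$ fixing $0$. In this paper $A$ is finite and non-zero. A $\tau$-group carries the operation
\[x\cdot_\tau y=\tau(y-x)-\tau(-x),\]
and its \emph{socle} is the subgroup
\[\Soc(\tau)=\{a\in A \mid \tau(x+a)=\tau(x)+\tau(a) \text{ for all } x\in A\}.\]
Thus $\Soc(\tau)=A$ means that $\tau$ is additive. We call a pair $(\tau,\sigma)$ of permutations fixing $0$ \emph{compatible} if $\sigma$ is an automorphism of the magma $(A,\cdot_\tau)$. This relation is symmetric \cite[\S2]{BJ}.

The pair $(\tau,\tau)$ is compatible precisely when $(A,\cdot_\tau)$ is a cycle set, that is, when it encodes an involutive set-theoretic solution to the Yang--Baxter equation \cite{R05,R16}. Rump asked whether these \emph{quasi-linear} cycle sets always have a non-zero socle, which makes them retractable \cite[Problem~2]{R16}. Byott and Jasko proposed a more general statement.

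\begin{conj}[{\cite[Conjecture 1.2]{BJ}}]
If $(\tau,\sigma)$ is compatible, then $\Soc(\tau)\neq0$ or $\Soc(\sigma)\neq0$.
\end{conj}

It has been established in the following cases:
\begin{itemize}
\item $\sigma=\tau$, which answers Rump's question (Dietzel, \cite[Theorem 6.2]{D});
\item $A$ is cyclic and $\tau$ is a transposition $(a\ b)$, where $b-a$ generates $A$ (\cite[\S3]{BJ});
\item $|A|\leq14$, or $|A|\in\{17,19\}$ (by computer, \cite{BJ}).
\end{itemize}
Dietzel's proof uses the brace of the cycle set and the solvability of the group generated by $\tau$ and the translations. For a general compatible pair there is no cycle set, and this group can be the full symmetric group.

We do not settle the conjecture in full. We prove it for large classes of pairs, with no restriction on the group $A$, and we locate the case which is left. To state the results, identify $A$ with its group of translations $\gamma_a\colon x\mapsto x+a$, and put
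\[G_\tau=\langle A,\tau\rangle,\qquad G_\sigma=\langle A,\sigma\rangle,\qquad G=\langle A,\tau,\sigma\rangle.\]
A \emph{block} is a subgroup of $A$ whose cosets are permuted by $\tau$ and $\sigma$. These are the blocks of imprimitivity of $G$ containing $0$. A compatible pair induces a compatible pair on the quotient by any block. If $B<B'$ are blocks with no block in between, the stabiliser of $B'$ in $G$ induces a primitive group on the \emph{factor} $B'/B$. We call the factor \emph{non-affine} if this group has no non-trivial abelian normal subgroup, and \emph{scalar} if it is contained in $\AGL_1(q)$, where $q=|B'/B|$.

\begin{thmA}\label{T:nonaffine}
Let $(\tau,\sigma)$ be a compatible pair, and $B$ a minimal non-zero block. If $B$ is non-affine, then $B\leq\Soc(\tau)$ or $B\leq\Soc(\sigma)$.
\end{thmA}

For instance, the conjecture holds as soon as the order of some minimal block is not a prime power.

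\begin{thmA}\label{T:chain}
Let $(\tau,\sigma)$ be a compatible pair with a maximal chain of blocks $0=B_0<\dots<B_n=A$, all of whose factors are non-affine or scalar. Then each $B_{i+1}/B_i$ lies in the socle of one of the two permutations induced on $A/B_i$.
\end{thmA}

A factor of prime order is always non-affine or scalar. So the conjecture holds whenever $\tau$ and $\sigma$ preserve a composition series of $A$. On $C_p^{\,n}$, this covers all triangular pairs, in which the $i$th coordinates of $\tau(x)$ and $\sigma(x)$ are arbitrary functions of $x_1,\dots,x_i$.

At the opposite extreme, we obtain

\begin{thmA}\label{T:primitive}
Let $(\tau,\sigma)$ be a compatible pair. If $G_\tau$ or $G_\sigma$ is primitive, then $\tau$ or $\sigma$ is additive.
\end{thmA}

In particular, take a non-additive $\tau$ which permutes the cosets of no proper non-zero subgroup. Then the automorphisms of $(A,\cdot_\tau)$ fixing $0$ are exactly the additive automorphisms commuting with $\tau$. Byott and Jasko predict this description for groups of prime order \cite[\S2]{BJ}; it thus holds for every $A$.

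Combining the two extremes, we get an infinite family of non-cyclic groups.

\begin{thmA}\label{T:p2}
The conjecture holds for $C_p\times C_p$, for every prime $p$.
\end{thmA}

By Theorems \ref{T:nonaffine} and \ref{T:chain}, in a counterexample all minimal blocks would be affine, and every maximal chain of blocks would have an affine factor with a non-abelian point stabiliser. This is the case which our methods leave open.

Our main tool is a finite group $Q$ containing copies of $G_\tau$ and $G_\sigma$, with $Q=G_\tau G_\sigma$ and $G_\tau\cap G_\sigma=A$. For $\sigma=\tau$, the group $G_\tau$ is the extended permutation group of \cite{D}, and $Q$ plays the role of the affine action on the brace constructed there. As in \cite{D}, part of the argument runs one prime at a time. The proofs depend on the classification of finite simple groups, through the theorems of Li \cite{Li} and Guralnick \cite{Gu} and the Schreier conjecture.

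\section{The factorised group of a compatible pair}\label{S:Q}

In this section we construct the group $Q$ and describe its basic properties.

Consider the set $\Sym(A)/A$ of left cosets, with base point $o=A$. Given $x\in A$, every coset has a unique representative $g$ with $g(0)=x$. Using this representative, put
\[\mt_x(gA)=g\tau^{-1}A,\qquad \ms_x(gA)=g\sigma^{-1}A.\]
These maps are permutations of $\Sym(A)/A$. For $h\in\Sym(A)$, acting by left multiplication, one has
\begin{equation}\label{E:equiv}
h\,\mt_x\,h^{-1}=\mt_{h(x)},\qquad h\,\ms_x\,h^{-1}=\ms_{h(x)}.
\end{equation}

\begin{lem}\label{L:commute}
The pair $(\tau,\sigma)$ is compatible if and only if every $\mt_x$ commutes with every $\ms_y$.
\end{lem}

\begin{proof}
By \eqref{E:equiv}, it suffices to compare $\ms_0\mt_x(o)$ and $\mt_x\ms_0(o)$. These cosets are represented by the inverses of the permutations
\[z\mapsto\sigma(x\cdot_\tau z)\qquad\text{and}\qquad z\mapsto\tau(\sigma(z)-\sigma(x)).\]
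They coincide if and only if the two maps differ by a constant. Evaluating at $z=0$, we see that this means $\sigma(x\cdot_\tau z)=\sigma(x)\cdot_\tau\sigma(z)$ for all $z$.
\end{proof}

From now on $(\tau,\sigma)$ is compatible. Every statement below has a mirror version, with $\tau$ and $\sigma$ exchanged. Let $\mathcal T=\langle\mt_x\mid x\in A\rangle$ and $\mathcal S=\langle\ms_x\mid x\in A\rangle$. The orbit $\mathcal To$ lies in $G_\tau/A$, and by \eqref{E:equiv} it is stable under $A$ and $\tau^{-1}$. Hence
\[\Omega_\tau:=\mathcal To=G_\tau/A,\qquad \Omega_\sigma:=\mathcal So=G_\sigma/A.\]
Since $\mathcal T$ and $\mathcal S$ commute, the formula $\Phi(\alpha o,\beta o)=\alpha\beta o$, for $\alpha\in\mathcal T$ and $\beta\in\mathcal S$, defines a map $\Phi\colon\Omega_\tau\times\Omega_\sigma\to\Sym(A)/A$.

Let $Q$ be the group of all triples $(\phi,\psi,g)\in\Sym(\Omega_\tau)\times\Sym(\Omega_\sigma)\times\Sym(A)$ satisfying
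\[\phi\,\mt_x=\mt_{g(x)}\phi,\qquad \psi\,\ms_x=\ms_{g(x)}\psi,\qquad \Phi(\phi\omega,\psi\omega')=g\,\Phi(\omega,\omega')\]
for all $x,\omega,\omega'$. It acts on $\Omega_\tau$, on $\Omega_\sigma$, and on $A$. We denote by $N$ the kernel of the action on $A$.

\begin{pro}\label{P:Q}
The groups $G_\tau$ and $G_\sigma$ embed into $Q$, compatibly with their actions on $A$, and the following holds.
\begin{enumerate}
\item The stabiliser of $o\in\Omega_\tau$ is $G_\sigma$. One has $Q=G_\tau G_\sigma$ and $G_\tau\cap G_\sigma=A$, and $N$ acts semiregularly on $\Omega_\tau$.
\item One has $\mt_xo=\mt_yo$ if and only if $x-y\in\Soc(\tau)$. In particular, $G_\sigma$ permutes the cosets of $\Soc(\tau)$.
\item The element $\tau\in G_\tau$ normalises the stabiliser $H$ of $0$ in $G_\sigma$.
\end{enumerate}
\end{pro}

\begin{proof}
Take $g\in G_\tau$, and write $go=\alpha o$ with $\alpha\in\mathcal T$. Let $\phi$ be the left multiplication by $g$, and put $\psi(\beta o)=(g\beta g^{-1})o$ for $\beta\in\mathcal S$. The right-hand side equals $\alpha^{-1}g\beta o$, so $\psi$ is a well-defined permutation. For $\alpha'\in\mathcal T$ we have
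\[\Phi(\phi\alpha'o,\psi\beta o)=(g\alpha'g^{-1})\,\alpha\,(g\beta g^{-1})o=g\alpha'\beta o.\]
Thus $g\mapsto(\phi,\psi,g)$ embeds $G_\tau$ into $Q$. The mirror construction embeds $G_\sigma$, and the two embeddings agree on $A$.

(1) The group $G_\sigma$ fixes $o\in\Omega_\tau$. Conversely, let $(\phi,\psi,g)\in Q$ satisfy $\phi o=o$. Then $go=\Phi(o,\psi o)=\psi o$, so $g\in G_\sigma$. The maps $\phi$ and $\psi$ are determined by $g$ and their values at $o$, so the triple is the image of $g$. Since $G_\tau$ is transitive on $\Omega_\tau$ with stabiliser $A$, we get the factorisation and the intersection. Finally, $N$ is normal and meets $G_\sigma$ trivially.

(2) We have $\mt_xo=\gamma_x\tau^{-1}A$, and
\begin{equation}\label{E:soc}
\Soc(\tau)=\{a\in A\mid\tau\gamma_a\tau^{-1}\in A\}.
\end{equation}
This gives the first assertion. The second holds because $h\,\mt_xo=\mt_{h(x)}o$ for $h\in G_\sigma$.

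(3) The group $H$ consists of the elements of $Q$ fixing both $0\in A$ and $o\in\Omega_\tau$. An element fixing $0$ commutes with $\mt_0$, so it fixes $o$ if and only if it fixes $\mt_0o=\tau^{-1}o$. Hence $H=\tau^{-1}H\tau$.
\end{proof}

Given a block $B$, denote by $L_\tau$, $L_\sigma$ and $L$ its normal closures in $G_\tau$, $G_\sigma$ and $Q$. These groups fix each coset of $B$.

\begin{pro}\label{P:L}
The groups $L$ and $L_\tau$ have the same orbits on $\Omega_\tau$. These orbits are the classes of the smallest equivalence relation $\approx$ such that
\begin{equation}\label{E:fold}
\omega\approx\omega',\ x-x'\in B\quad\Longrightarrow\quad\mt_x\omega\approx\mt_{x'}\omega'.
\end{equation}
Moreover, $L=L_\tau L_\sigma$ and $L\cap G_\sigma=L_\sigma$.
\end{pro}

\begin{proof}
First, the $L_\tau$-orbit relation satisfies \eqref{E:fold}. Indeed, if $\omega'=u\omega$ with $u\in L_\tau$, then $u\,\mt_x\omega=\mt_{u(x)}\omega'$, and $u(x)\in x'+B$. Writing $\omega'=gA$, the subgroup $gBg^{-1}$ of $L_\tau$ fixes $\omega'$ and is transitive on $x'+B$. So it moves $\mt_{u(x)}\omega'$ to $\mt_{x'}\omega'$.

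Next, the relation $\approx$ is $Q$-invariant. For $b\in B$,
\[\gamma_b\,\mt_{x_k}\cdots\mt_{x_1}o=\mt_{x_k+b}\cdots\mt_{x_1+b}\,o\approx\mt_{x_k}\cdots\mt_{x_1}o.\]
So $B$, and hence $L$, fixes every class. This proves the statements about orbits.

It follows that $L=L_\tau(L\cap G_\sigma)$. The mirror statement gives $L\subseteq L_\sigma G_\tau$, so $L\cap G_\sigma\subseteq L_\sigma A$. Since $L\cap A=B$, we get $L\cap G_\sigma=L_\sigma$.
\end{proof}

\section{Non-affine blocks}\label{S:nonaffine}

In this section we prove Theorem~\ref{T:nonaffine}.

We need Li's classification \cite[Theorem 1.1]{Li}; see also \cite{Jo}. Suppose that a non-affine primitive group contains a regular abelian subgroup $B$. Then it acts in product action on $m^l$ points, for some $l\geq1$, with socle $T^l$. The group $B$ is a direct product of $l$ regular abelian groups, one on each coordinate. Each of them lies in a group $\hT\leq\Sym(m)$, and the pair $(T,\hT)$ is one of the following:
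\begin{itemize}
\item $(\Alt(m),\Sym(m))$, with $m\geq5$;
\item $(\PSL_d(q),\PGL_d(q))$, with $m=(q^d-1)/(q-1)$ and $(d,q)\neq(2,8)$, the regular subgroup being a Singer cycle;
\item $(\PSL_2(8),\mathrm{P\Gamma L}_2(8))$, with $m=9$;
\item $T=\hT$ is $\PSL_2(11)$, $M_{11}$, $M_{12}$ or $M_{23}$, with $m=11,11,12,23$.
\end{itemize}
In each case $T$ is non-abelian simple, $\hT/T$ is abelian, and $\hT$ is normal in the normaliser of $T$ in $\Sym(m)$.

\begin{lem}\label{L:list}
Let $(T,\hT)$ be as above, and put $r=|\hT:T|$.
\begin{enumerate}
\item One has $r<m$, and $r$ divides $|T|$.
\item An automorphism of $T$ centralising a point stabiliser is trivial.
\item Let $Y_1,Y_2\leq\hT$ contain a common regular abelian subgroup as above. Suppose that $Y_1Y_2$ is a group containing $T$, and that no $Y_i$ contains $T$. Then $T=\Alt(6)$, and some $Y_i$ is a transitive $\PGL_2(5)$.
\item If every prime divisor of $m$ divides $r$, then $r$ is prime, and $T$ is $\Alt(2^a)$, $\PSL_2(2^a-1)$ or $\PSL_2(8)$.
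\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is read off the list. Part (4) follows from Zsigmondy's theorem, as $r=1$ for $\PSL_6(2)$.

(2) The automorphism is induced by a permutation fixing the given point and centralising its stabiliser. Unless $T=\PSL_d(2)$, a two-point stabiliser fixes no third point, so this permutation is trivial. The group $\PSL_d(2)$ is self-normalising in $\Sym(m)$, and its point stabiliser has trivial centre.

(3) Let $T=\Alt(m)$. For $m\geq8$, take a prime in the interval $(m/2,m-3]$. Some $Y_i$ contains a cycle of this length. Being transitive, it is primitive, and it contains $T$ by Jordan's theorem. For $m=5$ and $m=7$, a transitive group of order divisible by $m-2$ contains $T$. For $m=6$, some $Y_i$ contains a $5$-cycle and a $6$-cycle, so it is $\PGL_2(5)$.

Let $\hT=\PGL_d(q)$; then $Y_1Y_2=\hT$. By Kantor's theorem \cite{Ka}, a subgroup of $\GL_d(q)$ containing a Singer cycle has a normal subgroup $\GL_{d/e}(q^e)$, of index at most $e$, for some $e\mid d$. Here $e\geq2$, so $|Y_i|<2q^{d^2/2}/(q-1)$. From $|\hT|\leq|Y_1||Y_2|/m$ we get $|\GL_d(q)|(q^d-1)<4q^{d^2}$. Since $|\GL_d(q)|>\frac27q^{d^2}$, this forces $q^d<15$. Thus $T=\PSL_3(2)$. But then both $Y_i$ have odd order.

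For the other groups we use the lists of maximal subgroups in \cite{Atlas}. For $\PSL_2(8)$, both orders $|Y_i|$ divide $54$. For $\PSL_2(11)$ and $M_{23}$, both are odd. For $M_{11}$, both $Y_i$ lie in the unique $\PSL_2(11)$ containing the regular subgroup. For $M_{12}$, some $Y_i$ has order divisible by $11$, so it lies in $M_{11}$ or $\PSL_2(11)$, and these have no abelian subgroup of order $12$.
\end{proof}

The next lemma is in the spirit of It\^o's work on normal subgroups of factorised groups \cite{Ito}.

\begin{lem}\label{L:core}
Let $B$ be a non-zero subgroup of $A$, and $s$ a prime. Let $Y\leq\Sym(A)$ be normalised by $A$, fix each coset of $B$, and contain $B$ as a subgroup of $s$-power index. Then some non-zero subgroup of $B$ is normal in $Y$.
\end{lem}

\begin{proof}
Let $\overline Y$ be the group induced by $Y$ on $B$. The groups induced on the other cosets are its translates. It is the product of $B$ and a point stabiliser, which is an $s$-group. So it is solvable by the Kegel--Wielandt theorem \cite{Ke}. The $s'$-part $B_{s'}$ is a Hall subgroup of both $Y$ and $\overline Y$.

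Suppose that $D=O_{s'}(\overline Y)\leq B_{s'}$ is non-trivial. The elements of $Y$ acting on each coset as a translation from $D$ form a normal $s'$-subgroup containing $D$. This subgroup lies in $B_{s'}$, and we are done.

Otherwise $O=O_s(\overline Y)$ is non-trivial. The Fitting subgroup of $\overline Y/O$ is an $s'$-group, so it lies in the image of $B$. As it contains its centraliser, it equals this image. Hence $OB$ is normal in $\overline Y$, of $s$-power index, and the $s$-part $B_s$ lies in $O$. The orbits of $O$ are therefore the cosets of $B_s$. The $s$-group induced by $O$ on $B_s$ has a non-trivial centre, which consists of translations. Such a translation commutes with $O$ on all orbits, as one sees by conjugating by $B$. Thus $s$ divides $|Z(OB)|$. The $s$-group $\overline Y/OB$ then fixes a non-trivial element of $Z(OB)$. This element is central in $\overline Y$, so it lies in $B$, and it is central in $Y$.
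\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nonaffine}]
Li's theorem gives a product structure on $B$, and by translation on each coset of $B$. Let $\II$ be the set of all coordinates of all cosets; $G$ permutes it transitively. The image $\overline L$ of $L$ in $G$ is generated by conjugates of $B$, so it lies in $\prod_{i\in\II}\hT_i$. Write $\pi_i$ for the projections. The group induced by $\overline L$ on $B$ is a non-trivial normal subgroup of a primitive group, so $\pi_i(\overline L)\geq T_i$ for all $i$.

By Scott's lemma \cite{Sc}, a subdirect subgroup of $\prod T_i$ is a direct product of \emph{strips}: full diagonal subgroups supported on the parts of a partition of $\II$. This applies to $E=\overline L\cap\prod T_i$. So $E\cong T^k$ for some $k$, and $E$ is a minimal normal subgroup of $G$, whose orbits are the cosets of $B$. We will show that, up to symmetry, $E$ lies in $G_\sigma$, and that this copy of $E$ is normal in $Q$.

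\medskip
\noindent\textbf{Step 1:} For each $i$, one of $\pi_i(L_\tau)$ and $\pi_i(L_\sigma)$ contains $T_i$.

\noindent We have $\pi_i(\overline L)=\pi_i(L_\tau)\pi_i(L_\sigma)$ by Proposition~\ref{P:L}. By Lemma~\ref{L:list}(3) and symmetry, we only need to exclude that $T=\Alt(6)$ and $\pi_i(L_\sigma)$ is a transitive $\PGL_2(5)$. Call such subgroups of $\Sym(6)$ \emph{special}. A subgroup of order $5$ lies in exactly one special subgroup, and a regular $C_6$ meets every special subgroup non-trivially.

Suppose that $P=\pi_j(L_\sigma)$ is special, and put $j'=\tau(j)$. We have $L_\sigma=B(L\cap H)$, and $\tau$ normalises $L\cap H$ by Proposition~\ref{P:Q}(3). So $\pi_{j'}(L\cap H)$ is a subgroup of $\tau P\tau^{-1}$ of order divisible by $5$. The group $\pi_{j'}(L_\sigma)=\pi_{j'}(B)\,\pi_{j'}(L\cap H)$ then has at most $360$ elements, and contains a $5$-cycle and a $6$-cycle. Hence it is special, and equals $\tau P\tau^{-1}$. Thus the special projections of $L_\sigma$ are permuted by $\tau$ as well as by $G_\sigma$, hence by $G$. In particular $\pi_i(\overline L)\geq\Alt(6)$ normalises a special subgroup, which is absurd.

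\medskip
\noindent\textbf{Step 2:} Up to exchanging $\tau$ and $\sigma$, one has $E\leq L_\sigma$.

\noindent Suppose that $\pi_i(L_\tau)\not\geq T_i$ and $\pi_j(L_\sigma)\not\geq T_j$. Write $j=g_2g_1(i)$, with $g_1\in G_\tau$ and $g_2\in G_\sigma$. Then the index $g_1(i)$ contradicts Step~1. So we may assume that $\pi_i(L_\sigma)\geq T_i$ for all $i$. Then $E_\sigma=L_\sigma\cap\prod T_i$ is a product of strips.

By Lemma~\ref{L:list}(1), each of the $l$ direct factors of $B$ meets $E_\sigma$ non-trivially. So a strip involves at most one coordinate of the coset $B$. The stabiliser of $0$ in $E_\sigma$ is therefore a direct product of one subgroup from each strip: either the whole strip, or a point stabiliser in it. This stabiliser determines $E_\sigma$. Indeed, two indices belong to the same strip if and only if the two projections have the same kernel on the stabiliser, and the gluing isomorphisms are then determined by Lemma~\ref{L:list}(2).

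By Proposition~\ref{P:Q}(3), the subgroups $E_\sigma$ and $\tau E_\sigma\tau^{-1}$ of $G$ have the same stabiliser of $0$. So they coincide. Thus $E_\sigma$ is normal in $G$, and equals $E$.

\medskip
From now on, $E_\sigma$ denotes the copy of $E$ inside $G_\sigma\leq Q$.

\medskip
\noindent\textbf{Step 3:} A normal subgroup $C$ of $Q$ which meets $E_\sigma$ non-trivially contains it.

\noindent The intersection $C\cap E_\sigma$ is a product of strips, normalised by $G_\sigma$. Let $S$ be one of them. The group $\tau(S\cap H)\tau^{-1}$ is non-trivial and lies in $C\cap H$. Its image in $G$ lies in the strip $\tau S\tau^{-1}$. Since $G_\sigma$ embeds into $G$, this strip of $E_\sigma$ meets $C$, and so lies in $C$. As $G$ is transitive on the strips, the claim follows.

\medskip
\noindent\textbf{Step 4:} $E_\sigma$ centralises the Fitting subgroup of $N_L=N\cap L$.

\noindent Take a prime $s$, and put $M=O_s(N_L)$. Let $Y$ be the stabiliser in $L_\tau$ of the set $Mo\subseteq\Omega_\tau$. By Proposition~\ref{P:L}, it is transitive on this set, so $|Y:B|=|M|$. It is also normalised by $A$. Lemma~\ref{L:core} gives a non-zero subgroup $D\leq B$ which is normal in $Y$. Then $D$ fixes $Mo$ pointwise. Since $M$ is semiregular, $D$ centralises $M$. So $C_Q(M)$ contains the non-trivial subgroup $[D,E_\sigma]$ of $E_\sigma$, and Step~3 applies.

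\medskip
\noindent\textbf{Step 5:} $E_\sigma$ centralises the layer $\Lambda$ of $N_L$.

\noindent The group $N_L$ is semiregular on the orbit $Lo$, which has size $|L_\tau:B|$. Further, $|\overline L|$ divides $|\hT|^k$, since an element of $\overline L$ is determined by its projections to one index of each strip. Hence
\begin{equation}\label{E:order}
m\,|N_L|\ \text{ divides }\ |\hT|^k=r^k|E|,\qquad\text{where } r=|\hT:T|.
\end{equation}
Let $U=\Lambda/Z(\Lambda)$, a product of $t$ non-abelian simple groups. Suppose that $E_\sigma$ does not centralise $\Lambda$. Then it acts non-trivially on $U$, hence faithfully by Step~3.

If it permutes the $t$ factors non-trivially, then it does so faithfully, again by Step~3. The $2$-part of $|E|$ is then less than $2^t$. But $4^t$ divides $|N_L|$, which divides $|E|^2$ by \eqref{E:order} and Lemma~\ref{L:list}(1). This is impossible. So $E_\sigma$ normalises each factor. By the Schreier conjecture, it acts by inner automorphisms, and we obtain an embedding $\rho\colon E\to U$.

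By \eqref{E:order}, the number $m\,|U:\rho(E)|$ divides $r^k$. So we are in the situation of Lemma~\ref{L:list}(4), and $|U:\rho(E)|$ is a power of the prime $r$. The projection of $\rho(E)$ to a simple factor of $U$ is a direct power of $T$, of prime power index. By Guralnick's classification \cite{Gu}, a proper subgroup of prime power index $p^a$ in a non-abelian simple group can be a product of non-abelian simple groups only if it is $\Alt(p^a-1)$, or $\Alt(5)$, or $M_{22}$. For $p=r$, none of these is a power of one of the groups in Lemma~\ref{L:list}(4). So $\rho(E)$ is subdirect in $U\cong T^t$, and of prime power index. Hence $\rho$ is an isomorphism.

The group $Q$ acts by conjugation on $U$, and on $E$ through $G$. The map $\rho$ is $G_\sigma$-equivariant. Since $\tau$ normalises $H$, the two actions of $\tau$ correspond under $\rho$ on the stabiliser of $0$ in $E$. They thus differ by an automorphism of $E$ centralising this stabiliser. Such an automorphism preserves each strip, and is trivial by Lemma~\ref{L:list}(2). So $\rho$ is $Q$-equivariant. But $\Lambda\leq N$ acts trivially on $E$ and non-trivially on $U$, a contradiction.

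\medskip
We can now conclude. By Steps 4 and 5, $E_\sigma$ centralises $F^*(N_L)$. So $[E_\sigma,N_L]\leq C_{N_L}(F^*(N_L))\leq F^*(N_L)$. As $E_\sigma$ is perfect, the three subgroups lemma gives $[E_\sigma,N_L]=1$. The preimage of $E$ in $L$ is then $E_\sigma\times N_L$, and $E_\sigma$ is the derived subgroup of the centraliser of $N_L$ in it. Thus $E_\sigma$ is normal in $Q$. It fixes $o$, so it acts trivially on $\Omega_\tau$. Since it is transitive on $B$, we get $\mt_bo=\mt_0o$ for all $b\in B$. By Proposition~\ref{P:Q}(2), this means $B\leq\Soc(\tau)$.
\end{proof}

\section{Scalar blocks}\label{S:scalar}

In this section we prove Theorem~\ref{T:chain}. A scalar block leads to a functional equation on the quotient, which we solve by elementary means.

Let $B$ be a scalar minimal block. We can identify it with the additive group of a finite field $\F$, in such a way that
\[\tau(x+b)=\tau(x)+\mu(x)b,\qquad \sigma(x+b)=\sigma(x)+\lambda(x)b\qquad(x\in A,\ b\in B)\]
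for some functions $\mu,\lambda\colon A/B\to\F^\times$. If $\mu$ is constant, then $B\leq\Soc(\tau)$, and similarly for $\lambda$. Compatibility, in its mirror form, reads
\[\sigma(\tau u-\tau v)-\sigma(-\tau v)=\tau(u^*),\qquad\text{where } u^*=\sigma(u-v)-\sigma(-v).\]
Adding an element of $B$ to $u$, and then to $v$, we get
\begin{align*}
\lambda(\tau u-\tau v)\,\mu(u)&=\mu(u^*)\,\lambda(u-v),\\
\big(\lambda(\tau u-\tau v)-\lambda(-\tau v)\big)\mu(v)&=\mu(u^*)\big(\lambda(u-v)-\lambda(-v)\big).
\end{align*}
At $u=0$, the first relation gives $\lambda(-\tau v)=\lambda(-v)$. Eliminating $\mu(u^*)$ and writing $\ell=1/\lambda$, we obtain
\begin{equation}\label{E:main}
\ell(\tau u-\tau v)-\ell(-v)=\frac{\mu(u)}{\mu(v)}\,\big(\ell(u-v)-\ell(-v)\big)
\end{equation}
for all $u,v\in A/B$. The mirror equation, with $(\tau,\mu)$ and $(\sigma,\lambda)$ exchanged, holds as well.

We will repeatedly use that, in a finite abelian group, a subset $U$ with $U+D\subseteq U$ is a union of cosets of $\langle D\rangle$.

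\begin{lem}\label{L:colour}
Let $\ell$ and $\mu$ be functions on a finite abelian group, such that $\ell(w)\neq\ell(-v)$ implies $\mu(v+w)=\mu(v)$. Then one of them is constant.
\end{lem}

\begin{proof}
Suppose that $D=\{w\mid\ell(w)\neq\ell(0)\}$ and $U=\{v\mid\mu(v)\neq\mu(0)\}$ are both non-empty. Taking $v=0$, we see that they are disjoint. Let $v\in U$. If $-v\in D$, then $v+U\subseteq U$, which forces $0\in U$. So $-v\notin D$, and then $v+D\subseteq U$. Thus $U$ is a union of cosets of $\langle D\rangle$. Now take $d\in D$ and $w\in U$. Since $\ell(w)\neq\ell(d)$, we have $\mu(-d)=\mu(w-d)\neq\mu(0)$. So $-d\in U$, and hence $0\in U$, a contradiction.
\end{proof}

\begin{pro}\label{P:scalar}
Let $\tau,\sigma$ be permutations of a finite abelian group $\Theta$, fixing $0$. Suppose that they have a chain of blocks from $0$ to $\Theta$, in which every factor lies in the socle of one of the induced permutations. If $\mu,\lambda\colon\Theta\to\F^\times$ satisfy \eqref{E:main} and its mirror, then one of them is constant.
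\end{pro}

\begin{proof}
We use induction on the length of the chain, the case $\Theta=0$ being clear. Let $S$ be its first non-zero term. By symmetry, we may assume that $S\leq\Soc(\tau)$. Suppose that neither $\mu$ nor $\ell$ is constant. We will show that both are constant on the cosets of $S$. They then descend to $\Theta/S$, which contradicts the induction hypothesis.

At $u=0$, equation \eqref{E:main} gives $\ell(-\tau v)=\ell(-v)$. Take $s\in S$. Specialising \eqref{E:main} at $u=v+s$, at $u=s$, and at $(u,v)=(w+s,s)$, we get respectively
\begin{gather}
\ell(s)\neq\ell(-v)\ \Longrightarrow\ \mu(v+s)=\mu(v),\label{E:R1}\\
\mu(s)\neq\mu(v)\ \Longrightarrow\ \ell(s-v)=\ell(-v),\label{E:R2}\\
\ell(\tau w)-\ell(-s)=\frac{\mu(w+s)}{\mu(s)}\big(\ell(w)-\ell(-s)\big).\label{E:R3}
\end{gather}
Let $U$ be the union of the cosets of $S$ on which $\mu$ is not constant. The differences $u-v$ and $\tau u-\tau v$ do not change when $s$ is added to both $u$ and $v$. So if $\ell$ is constant on $-v+S$ and $\ell(u-v)\neq\ell(-v)$, then $\mu(u+s)/\mu(v+s)$ does not depend on $s$. Hence
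\begin{equation}\label{E:R4}
v\in U,\quad \ell\text{ constant on }-v+S,\quad \ell(w)\neq\ell(-v)\quad\Longrightarrow\quad v+w\in U.
\end{equation}
Assume that $U$ is non-empty.

\medskip
\noindent\textbf{Case 1:} $\ell$ is constant on $S$.

\noindent Put $D=\{w\mid\ell(w)\neq\ell(0)\}$, a non-empty set. By \eqref{E:R1}, the sets $U$ and $-D$ are disjoint. Then \eqref{E:R4} gives $U+D\subseteq U$. So $U$ is a union of cosets of $\langle D\rangle$, other than $\langle D\rangle$ itself. For $v\in U$, equation \eqref{E:main} shows that $u-v\in D$ if and only if $\tau u-\tau v\in D$. Hence $\tau(U)+D\subseteq\tau(U)$. As $0\notin\tau(U)$, the set $\tau(U)$ is also a union of cosets other than $\langle D\rangle$.

Fix $v\in-D$; then $\tau v\in-D$ too. For $u\in U$, we have $u-v\in U$ and $\tau u-\tau v\in\tau(U)$. So $\ell$ takes the value $\ell(0)$ at both points, and \eqref{E:main} yields $\mu(u)=\mu(v)$. Thus $\mu$ is constant on $U$, a contradiction.

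\medskip
\noindent\textbf{Case 2:} $\ell$ is not constant on $S$.

\noindent By \eqref{E:R1} and Lemma~\ref{L:colour}, $\mu$ is constant on $S$. So $0\notin U$. Let $v\in U$. Its coset contains a point where $\mu\neq\mu(0)$. By \eqref{E:R2}, $\ell$ is then constant on $-v+S$, say equal to $c_v$. The periods of $\mu$ on $v+S$ form a proper subgroup of $S$. By \eqref{E:R1}, $\ell(s)=c_v$ for all $s\in S$ outside this subgroup. A group is not the union of two proper subgroups, so $c=c_v$ does not depend on $v$.

Every coset in $U$ contains a point $w$ with $\ell(w)\neq c$. Indeed, suppose that $\ell=c$ on such a coset, and take any $w$ in it. Choosing $s$ with $\ell(-s)=c$ in \eqref{E:R3}, we get $\ell(\tau w)=c$. Choosing then a fixed $s$ with $\ell(-s)\neq c$, we get $\mu(w+s)=\mu(0)$. So $\mu$ is constant on the coset, which is false. Now \eqref{E:R4} gives $U+U\subseteq U$. Hence $0\in U$, a contradiction.

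\medskip
So $U$ is empty. Comparing \eqref{E:main} for $(u,v)$ and $(u+s,v+s)$, we now get
\[\big(\ell(-v-s)-\ell(-v)\big)\big(\mu(u)-\mu(v)\big)=0\]
for all $u,v,s$. Since $\mu$ is not constant, $\ell$ is constant on the cosets of $S$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:chain}]
By induction on $n$, applied to $A/B_1$, the assertion holds for $i\geq1$. If $B_1$ is non-affine, use Theorem~\ref{T:nonaffine}. If $B_1$ is scalar, apply Proposition~\ref{P:scalar} to $\Theta=A/B_1$.
\end{proof}

\section{Applications: primitive pairs and the groups $C_p\times C_p$}\label{S:applications}

It remains to deal with an affine primitive group $G$. Let $V$ be its socle, an elementary abelian $p$-group. The $p$-group $A$ centralises a non-trivial element of $V$, and $A$ is its own centraliser in $\Sym(A)$. So
\[D:=A\cap V=C_V(A)\neq1.\]
Note also that, by \eqref{E:soc}, a subgroup of $A$ which is normal in $G_\tau$ lies in $\Soc(\tau)$.

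\begin{proof}[Proof of Theorem~\ref{T:primitive}]
Say $G_\sigma$ is primitive; then so is $G$. If $G$ is non-affine, apply Theorem~\ref{T:nonaffine} with $B=A$. So let $G$ be affine.

The group $D$ is normal in $V\cap G_\tau$ and in $V\cap G_\sigma$, so it is subnormal in $G_\tau$ and in $G_\sigma$. By a theorem of Maier and Wielandt \cite{Wi}, a subgroup which is subnormal in both factors of a finite factorised group is subnormal in the whole group. Hence $D\leq M:=O_p(Q)$. The non-trivial normal subgroup $M\cap G_\sigma$ of the primitive group $G_\sigma$ is transitive on $A$. Therefore the points $\mt_xo$, $x\in A$, all lie in one $M$-orbit. Since $M$ is normal, the same holds with $o$ replaced by any point of $\Omega_\tau$. As $u\,\mt_x\omega=\mt_{u(x)}u\omega$ for $u\in M$, the $M$-orbit relation satisfies \eqref{E:fold} with $B=A$.

By Proposition~\ref{P:L}, the orbit $Mo$ is then a union of orbits of the normal subgroup $L$, all of size $|L_\tau:A|$. So $L_\tau$ is a $p$-group. Its centre is non-trivial, lies in $A$, and is normal in $G_\tau$. Thus $\Soc(\tau)\neq0$. By Proposition~\ref{P:Q}(2), the primitive group $G_\sigma$ permutes the cosets of $\Soc(\tau)$. So $\Soc(\tau)=A$.
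\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:p2}]
Let $(\tau,\sigma)$ be a compatible pair on $A=C_p\times C_p$. If it has a block of order $p$, Theorem~\ref{T:chain} applies. Otherwise $G$ is primitive. By Theorem~\ref{T:nonaffine}, we may assume that $G$ is affine, with socle $V$ of order $p^2$. By Theorem~\ref{T:primitive}, we may assume that $G_\tau$ is imprimitive.

If $V\cap G_\tau=D$, then $D$ is normal in $G_\tau$. Otherwise $V\leq G_\tau$, and the imprimitive group $G_\tau$ normalises a subgroup of $V$ of order $p$. The $p$-group $A$ centralises this subgroup, which therefore lies in $A$. In both cases $\Soc(\tau)\neq0$.
\end{proof}

\end{document}
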